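# Enhanced dissipation for the viscous Burgers equation from Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoul, Masmoudi and Pacherie proved that solutions of the viscous Burgers equation with data comparable to $(1+|y|)^{-\alpha}$, $0<\alpha<1$, decay exactly like $t^{-\alpha/(1+\alpha)}$. We prove this in less than a page, with explicit constants, by applying Jensen's inequality twice to the Hopf–Cole formula. We also give a short proof of their convergence to a discontinuous profile. We show that the rate stated for this convergence needs an extra hypothesis, and we prove it under a sharp one.

## 1. Introduction

Let $f_0$ be bounded and continuous, and let $f$ be the bounded solution of
$$
\partial_tf-\partial_x^2f+f\,\partial_xf=0,\qquad f(\cdot,0)=f_0,\qquad x\in\mathbb R .
$$
The following is the main theorem of Ghoul, Masmoudi and Pacherie [5, Theorem 1.1], with explicit constants added.

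**Theorem 1.** *Let $0<\alpha<1$ and $\kappa_1,\kappa_2>0$. Suppose that $f_0$ is continuous and*
$$
\frac{\kappa_1}{(1+|y|)^{\alpha}}\le f_0(y)\le\frac{\kappa_2}{(1+|y|)^{\alpha}}\qquad(y\in\mathbb R).
$$
*Then, for all $t\ge0$,*
$$
\frac{K_1}{(1+t)^{\alpha/(1+\alpha)}}\le\|f(\cdot,t)\|_{L^\infty}\le\frac{K_2}{(1+t)^{\alpha/(1+\alpha)}},
$$
*where*
$$
K_1=\frac{\kappa_1}{(4+\kappa_1)^\alpha},\qquad K_2=1+\frac{2^\alpha\kappa_2}{1-\alpha}.
$$

For the same data, the heat equation has the slower decay $t^{-\alpha/2}$.

### Previous proofs

The effect was found in [4] for a particular class of solutions. The proof of Theorem 1 in [5] is a Laplace-type analysis of the Hopf–Cole integral. It locates the critical points of the phase and proves exponential concentration estimates, separately in four ranges of $x/t^{1/(1+\alpha)}$.

De Nitti, Ignat and Quirós [3] recently treated all fluxes $|u|^{q-1}u$, $q>1$. For nonnegative data this includes the Burgers equation. They obtain the upper bound by combining level-set inequalities, a comparison of decreasing rearrangements and a one-sided Oleĭnik estimate. A lower bound for large times follows by comparison from their convergence theorem. That theorem uses compensated compactness and a uniqueness result for entropy solutions with unbounded data. Their method is much more general than ours, which is specific to the Burgers flux.

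### What is new

1. **The proof of Theorem 1 (Section 2).** Its only input from PDE theory is the Hopf–Cole formula, which is also the starting point of [5]. Each bound takes one application of Jensen's inequality. There is no analysis of critical points and no division into spatial regions. We use no maximum principle, entropy inequality, Oleĭnik estimate or compactness argument.
2. **A short proof of the convergence to a profile in [5, Theorem 1.5] (Section 3).** It gives an error bound for every $t>0$ and needs no assumption on $f_0'$.
3. **A correction (Section 4).** The rate in [5, Theorem 1.5] is false under the hypotheses stated there. It holds if $f_0=\kappa|y|^{-\alpha}+O(|y|^{-(1+\alpha)/2})$ at infinity, and the exponent $(1+\alpha)/2$ cannot be lowered.

Sections 3 and 4 are not needed for Theorem 1.

The tools are classical. Translating a Gaussian weight and applying Jensen's inequality is the device behind log-Harnack and shift Harnack inequalities; see [1, 7]. Section 3 is a quantitative form of Hopf's vanishing viscosity argument [6]. It uses the equal-area rule and the standard Legendre duality between smoothness and quadratic growth.

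## 2. Proof of Theorem 1

Fix $x\in\mathbb R$ and $t>0$, and put
$$
w(y)=\exp\Big(-\frac{(x-y)^2}{4t}-\frac12\int_0^yf_0\Big),\qquad
\langle\varphi\rangle=\frac{\int_{\mathbb R}\varphi(y)\,w(y)\,dy}{\int_{\mathbb R}w(y)\,dy}.
$$
Since $f_0$ is bounded, $w$ has Gaussian tails. The Hopf–Cole formula [2, 6] states that $f=-2\,\partial_x\log\int w\,dy$. Hence
$$
f(x,t)=\Big\langle\frac{x-y}{t}\Big\rangle=\langle f_0\rangle, \tag{1}
$$
where the second equality is $\int w'\,dy=0$. In particular $0<f\le\kappa_2$.

Set $\ell=(1+t)^{1/(1+\alpha)}$. The theorem is clear at $t=0$, so it suffices to show that $f(x,t)\le K_2\ell^{-\alpha}$ and $f(0,t)\ge K_1\ell^{-\alpha}$ for $t>0$.

**Upper bound.** Let $h>0$. Translation does not change the integral of $w$, so $\langle w(y+h)/w(y)\rangle=1$. By Jensen's inequality and (1),
$$
0\ \ge\ 2\Big\langle\log\frac{w(y+h)}{w(y)}\Big\rangle
= h\,f(x,t)-\frac{h^2}{2t}-\Big\langle\int_y^{y+h}f_0\Big\rangle .
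$$
Therefore
$$
f(x,t)\le\frac h{2t}+\frac1h\,\sup_{y}\int_y^{y+h}f_0 . \tag{2}
$$
Among intervals of length $h$, the integral of $|r|^{-\alpha}$ is largest on the centred one:
$$
\int_y^{y+h}|r|^{-\alpha}\,dr\le\frac{2^\alpha}{1-\alpha}\,h^{1-\alpha}. \tag{3}
$$
If $t\ge1$, then $2t\ge\ell^{1+\alpha}$, and (2) and (3) with $h=\ell$ give $f\le K_2\ell^{-\alpha}$. If $t\le1$, then $\ell\le2$, so $f\le\kappa_2\le K_2\ell^{-\alpha}$.

**Lower bound.** Take $x=0$ and write $m=f(0,t)$. Since $f_0\ge0$, we have $w\le e^{-y^2/4t}$ for $y>0$ and $w\ge e^{-y^2/4t}$ for $y<0$. Also $\langle-y\rangle=tm$ by (1). Thus
$$
\langle|y|\rangle=\langle-y\rangle+2\langle\max(y,0)\rangle
\le tm+2\,\frac{\int_0^\infty ye^{-y^2/4t}\,dy}{\int_{-\infty}^0e^{-y^2/4t}\,dy}
=tm+\frac{4t}{\sqrt{\pi t}}\le tm+3\sqrt t .
$$
We have $f_0(y)\ge\psi(|y|)$, where $\psi(r)=\kappa_1(1+r)^{-\alpha}$ is positive, convex and decreasing. By (1) and Jensen's inequality,
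$$
m\ge\langle\psi(|y|)\rangle\ge\psi(\langle|y|\rangle)\ge\psi\big(tm+3\sqrt t\,\big). \tag{4}
$$
Put $q=\ell^\alpha m$. Since $\ell\ge1$ and $t\le\ell^{1+\alpha}\le\ell^2$, we have $1+3\sqrt t+tm\le(4+q)\ell$. So (4) gives
$$
q\,(4+q)^\alpha\ge\kappa_1 .
$$
If $q\le\kappa_1$, this yields $q\ge K_1$. Otherwise $q>\kappa_1\ge K_1$. This proves Theorem 1. ∎

**Remark.** The derivation of (2) works for every bounded continuous $f_0$. Suppose only that $|\int_If_0|\le A|I|^{1-\alpha}$ for all bounded intervals $I$. Applying (2) with $h=t^{1/(1+\alpha)}$ to $f(x,t)$ and to the solution $-f(-x,t)$ gives
$$
\|f(\cdot,t)\|_{L^\infty}\le\big(A+\tfrac12\big)\,t^{-\alpha/(1+\alpha)}.
$$
This covers data such as $\sin y+(1+|y|)^{-\alpha}$, which change sign and do not decay. Likewise, (4) holds whenever $f_0(y)\ge\psi(|y|)$ for some positive, convex, decreasing function $\psi$ on $[0,\infty)$.

## 3. The asymptotic profile

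Fix $\kappa>0$ and $0<\alpha<1$, and let
$$
g(y)=y+\kappa|y|^{-\alpha},\qquad y_0=(\kappa\alpha)^{1/(1+\alpha)}.
$$
On $(-\infty,0)$, the function $g$ increases from $-\infty$ to $+\infty$. On $(0,y_0)$ it decreases from $+\infty$ to $g(y_0)>0$, and on $(y_0,\infty)$ it increases to $+\infty$. Let
$$
y_-:\mathbb R\to(-\infty,0),\qquad y_+:(g(y_0),\infty)\to(y_0,\infty)
$$
be the inverses of the two increasing branches. For $z>g(y_0)$, put
$$
\Delta(z)=\int_{y_-(z)}^{y_+(z)}(g(y)-z)\,dy .
$$
As $z\downarrow g(y_0)$, $\Delta$ has a positive limit, because the limiting integrand is positive. Moreover $\Delta'=y_--y_+<-y_0$. So $\Delta$ has a unique zero $z_c>g(y_0)$. Define
$$
y_*(z)=\begin{cases}y_-(z),&z<z_c,\\ y_+(z),&z>z_c,\end{cases}
\qquad
\mathfrak p(z)=\kappa|y_*(z)|^{-\alpha}=z-y_*(z).
$$
This is the profile of [5]. (In the equation for $z_c$ printed after Theorem 1.5 there, $(1-\alpha)|y|^{1-\alpha}$ should read $\operatorname{sgn}(y)|y|^{1-\alpha}/(1-\alpha)$.)

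From now on,
$$
L=t^{1/(1+\alpha)},\qquad \delta=\frac{t}{L^2}=t^{-\frac{1-\alpha}{1+\alpha}} .
$$

**Theorem 2.** *Let $f_0$ be bounded and continuous. Suppose that, for some $\eta,B\ge0$,*
$$
\big|f_0(y)-\kappa|y|^{-\alpha}\big|\le\eta\,|y|^{-\alpha}+B\,|y|^{-(1+\alpha)/2}\qquad(y\ne0). \tag{5}
$$
*Then, for all $\varepsilon>0$ and $t>0$,*
$$
\sup_{|z-z_c|\ge\varepsilon}\big|L^\alpha f(Lz,t)-\mathfrak p(z)\big|\le C\big(\eta+(1+B)\sqrt\delta\,\big), \tag{6}
$$
*where $C$ depends only on $\kappa,\alpha,\varepsilon$. In particular, as $t\to\infty$:*

*(a) If $|y|^\alpha f_0(y)\to\kappa$ as $|y|\to\infty$, the left side of (6) tends to $0$.*

*(b) If $f_0(y)=\kappa|y|^{-\alpha}+O(|y|^{-(1+\alpha)/2})$ as $|y|\to\infty$, the left side of (6) is $O\big(t^{-\frac{1-\alpha}{2(1+\alpha)}}\big)$.*

Part (a) is the convergence statement of [5, Theorem 1.5], without the hypothesis on $f_0'$ made there. For nonnegative data, [3] already proves convergence in $L^p$, $1/\alpha<p<\infty$, without that hypothesis.

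**Proof.** Fix $z$ with $|z-z_c|\ge\varepsilon$, and write $y_*=y_*(z)$. All constants below depend only on $\kappa,\alpha,\varepsilon$. Let
$$
J_z(y)=\int_0^y(g(r)-z)\,dr .
$$
The sign of $g-z$ shows that the only local minima of $J_z$ are $y_-(z)$ and, when $z>g(y_0)$, $y_+(z)$. In the latter case $J_z(y_+)-J_z(y_-)=\Delta(z)$. Since $J_z\to+\infty$ at $\pm\infty$, its global minimum $\mu(z)$ is attained at $y_*(z)$. This holds for every $z\ne z_c$. The function $\mu$ is continuous, and $\mu'(z)=-y_*(z)$ for $z\neq z_c$.

*Step 1: a quadratic lower bound.* The derivative $y_*'=1/g'(y_*)$ is positive. It is at most $1$ to the left of $z_c$, and at most $1/g'(y_+(z_c))$ to the right. The only jump of $y_*$ is at distance at least $\varepsilon$ from $z$. Hence there is $M>0$ such that
$$
|y_*(z+r)-y_*(z)|\le M|r|\qquad\text{whenever }z+r\ne z_c.
$$
For all real $y$ and $h$, we have $J_z(y)=J_{z+h}(y)+hy\ge\mu(z+h)+hy$. Taking $y=y_*+s$ and $h=s/M$, we obtain
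$$
J_z(y_*+s)-J_z(y_*)\ge hs-\int_0^h\big(y_*(z+r)-y_*(z)\big)\,dr\ge hs-\frac{Mh^2}2=\frac{s^2}{2M}. \tag{7}
$$

*Step 2: a quadratic upper bound.* We have $|y_*|\ge c:=\min(y_0,|y_-(z_c)|)>0$. For $\beta\in\{\alpha,\frac{1+\alpha}2\}$ and all real $s$,
$$
\Big|\int_{y_*}^{y_*+s}\big(|y|^{-\beta}-|y_*|^{-\beta}\big)\,dy\Big|\le C\min(|s|,s^2). \tag{8}
$$
Indeed, if $|s|\le c/2$, then $|y|^{-\beta}$ has a bounded derivative on the interval of integration, so the left side is at most $Cs^2$. If $|s|\ge c/2$, then (3) with exponent $\beta$ bounds it by $C|s|^{1-\beta}+c^{-\beta}|s|\le C'|s|$.

Since $z=g(y_*)$, (8) gives
$$
J_z(y_*+s)-J_z(y_*)=\int_{y_*}^{y_*+s}\big(g(y)-g(y_*)\big)\,dy\le Cs^2 . \tag{9}
$$

*Step 3: Jensen's inequality.* In (1), take $x=Lz$ and write the integration variable as $L(y_*+s)$. The weight becomes a constant multiple of $e^{-D(s)/2\delta}$, where
$$
D(s)=\int_{y_*}^{y_*+s}\big(y-z+L^\alpha f_0(Ly)\big)\,dy .
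$$
Since $L^{1+\alpha}=t$, formula (1) becomes
$$
L^\alpha f(Lz,t)=\mathfrak p(z)-\langle s\rangle . \tag{10}
$$
By (5),
$$
\big|L^\alpha f_0(Ly)-\kappa|y|^{-\alpha}\big|\le\eta|y|^{-\alpha}+B\sqrt\delta\,|y|^{-(1+\alpha)/2}.
$$
Put $\rho=\eta+B\sqrt\delta$. By (8) and $|y_*|\ge c$, the quantity $D(s)$ differs from $J_z(y_*+s)-J_z(y_*)$ by at most $C\rho|s|$. So (7), (9) and Young's inequality give constants $b>a>0$ such that
$$
2as^2-b\rho^2\le D(s)\le bs^2+b\rho^2\qquad(s\in\mathbb R).
$$
By Jensen's inequality,
$$
e^{a\langle s^2\rangle/2\delta}
\le\frac{\int e^{(as^2-D(s))/2\delta}\,ds}{\int e^{-D(s)/2\delta}\,ds}
\le e^{b\rho^2/\delta}\,\frac{\int e^{-as^2/2\delta}\,ds}{\int e^{-bs^2/2\delta}\,ds}
=e^{b\rho^2/\delta}\sqrt{b/a}.
$$
Taking logarithms gives $\langle s\rangle^2\le\langle s^2\rangle\le C(\rho^2+\delta)$. Together with (10), this proves (6).

Finally, $|y|^{(1+\alpha)/2}\big|f_0(y)-\kappa|y|^{-\alpha}\big|$ is bounded on bounded subsets of $\mathbb R\setminus\{0\}$. In case (a), condition (5) therefore holds for every $\eta>0$ with some $B=B(\eta)$. Let $t\to\infty$ and then $\eta\to0$ in (6). In case (b), condition (5) holds with $\eta=0$. ∎

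## 4. The rate needs an extra hypothesis

Theorem 1.5 of [5] asserts the rate in (b) for all $f_0\in C^1$ such that
$$
f_0(y)\sim\kappa|y|^{-\alpha},\qquad f_0'(y)\sim-\frac{\alpha\kappa}{y|y|^\alpha}\qquad(|y|\to\infty). \tag{11}
$$
The argument in [5, §3.2.5] obtains this rate for the distance to a time-dependent profile. It then shows that this profile tends to $\mathfrak p$, but gives no rate for that step. Inequality (4) shows that the gap cannot be closed.

**Proposition 3.** *Let $\alpha<\beta<(1+\alpha)/2$ and*
$$
f_0(y)=\kappa(1+y^2)^{-\alpha/2}+(1+y^2)^{-\beta/2}.
$$
*Then $f_0$ is smooth and satisfies (11), but $L^\alpha f(0,t)-\mathfrak p(0)$ is not $O(\sqrt\delta)$ as $t\to\infty$.*

**Proof.** Condition (11) follows from $\beta>\alpha$. Apply (4) with $\psi(r)=\kappa(1+r)^{-\alpha}+(1+r)^{-\beta}$. Writing $u=L^\alpha f(0,t)$ and $\theta=(1+3\sqrt t)/L=O(\sqrt\delta)$, we get
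$$
u-\kappa(u+\theta)^{-\alpha}\ge L^{\alpha-\beta}(u+\theta)^{-\beta}. \tag{12}
$$
Since $z_c>0$, the number $p=\mathfrak p(0)=-y_-(0)$ is positive and satisfies $p=\kappa p^{-\alpha}$.

Suppose that $u=p+O(\sqrt\delta)$. Then the left side of (12) is $O(\sqrt\delta)=O(L^{-(1-\alpha)/2})$, while the right side is asymptotic to $p^{-\beta}L^{-(\beta-\alpha)}$. This contradicts $\beta-\alpha<(1-\alpha)/2$. ∎

Thus the rate stated in [5] fails for these data whenever $\varepsilon<z_c$, and the exponent $(1+\alpha)/2$ in Theorem 2(b) cannot be lowered.
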